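\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\qlb}{\overline{\Q}_\ell}
\newcommand{\fqb}{\overline{\F}_q}
\newcommand{\dgg}{\mathscr{D}_G(G)}
\newcommand{\cF}{\langle F\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
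\newtheorem*{conjecture}{Conjecture}
\newtheorem{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Examples}

\title{Easy algebraic groups, trivial $\L$-packets, \\ and Shintani descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyarchenko and Drinfeld conjectured that a unipotent group in positive characteristic is easy exactly when each of its $\L$-packets has one element. Boyarchenko and Lipman proved this over $\fqb$. We prove it over every field of positive characteristic. Over $\fqb$ we then remove the hypothesis of unipotence: a connected linear algebraic group is easy if and only if Shintani descent always takes its irreducible characters to irreducible characters, up to roots of unity.
\end{abstract}

\maketitle

\section*{Introduction}
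Following a proposal of Lusztig \cite{Lu06}, Boyarchenko and Drinfeld constructed character sheaves on unipotent groups and partitioned them into finite sets called $\L$-packets (\cite{BD06}, \cite{BD14}). They predicted that triviality of the packets can be read off from centralizers. An algebraic group is called \emph{easy} if each geometric point $g$ lies in the neutral component $Z(g)^\circ$ of its centralizer.

\begin{conjecture}[{\cite[Conjecture 5]{BD06}}]
A unipotent group over a field $k$ of positive characteristic is easy if and only if all of its $\L$-packets are singletons.
\end{conjecture}

Both conditions refer to the algebraic closure of $k$, so we take $k$ algebraically closed. For $k=\fqb$, Boyarchenko \cite{B13} showed that easy groups have trivial packets, and Lipman \cite{Li} recently proved the converse. Lipman's argument uses class functions on the groups $G(\F_{q^n})$, which confines it to that field. Our first theorem proves the whole conjecture, as a consequence of a statement about all unipotent groups.

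\begin{mainthm}\label{A}
Let $G$ be a unipotent group over any algebraically closed field of characteristic $p>0$. Let $N$ be the maximum, over $g\in G$, of the order of $g$ in $Z(g)/Z(g)^\circ$. Then the twists of the character sheaves on $G$ are exactly the $N$-th roots of unity. Moreover, $G$ is easy if and only if all of its $\L$-packets are singletons.
\end{mainthm}

It is natural to ask whether unipotence matters. Character sheaves have not been defined for general algebraic groups, but there is a substitute. For unipotent and solvable groups, Deshpande (\cite{De16b}, \cite{De17}) identified the trace functions of character sheaves with the Shintani descents of irreducible characters from sufficiently divisible extensions. The $\L$-packets are the blocks of the matrix expressing these functions in terms of irreducible characters. In this language, the conjecture holds for every connected linear algebraic group:

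\begin{mainthm}\label{B}
Let $G$ be a connected linear algebraic group over $\fqb$ with a Frobenius $F$. The following are equivalent:
\begin{enumerate}
\item $G$ is easy.
\item For all $n,m\ge1$, the Shintani descent to $G^{F^n}$ of every $F^n$-stable irreducible character of $G^{F^{nm}}$ is a root of unity times an irreducible character.
\item For every $n$, the conclusion of $(2)$ holds for at least one $m$ divisible by the exponent of $G^{F^n}$.
\end{enumerate}
\end{mainthm}

In particular, every easy group has base change bijections $\Irr(G^F)\cong\Irr(G^{F^m})^F$. This applies to unit groups of finite-dimensional algebras, and to $\mathrm{GL}_n(\mathcal O/\mathfrak p^r)$ for the ring of integers $\mathcal O$ of any non-archimedean local field.

For $\mathrm{GL}_n$, statement (2) is Shintani's theorem \cite{Shi}. For other reductive groups see \cite{Ka}, \cite{Sho} and \cite{Di}. For unipotent and solvable groups, Theorem \ref{B} can be extracted from \cite{B13}, \cite{De16b}, \cite{De17} and \cite{Li}. What is new is the general case. We use Boyarchenko's reduction to Heisenberg pairs \cite{B10}, which Deshpande carried over to non-unipotent groups in \cite{De16a}. We show that easiness forces the resulting subgroups to be connected, with reductive quotient of type $A$, and we then prove a Shintani identity for their Weil characters.

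\section{Preliminaries}
\subsection*{Notation}
The field $k$ is algebraically closed of characteristic $p>0$, and all algebraic groups are linear and reduced. As in \cite{BD14}, we pass to perfectizations when convenient. Fix a prime $\ell\ne p$ and an isomorphism $\qlb\cong\mathbb C$. We write ${}^ab=aba^{-1}$ and $[a,b]=aba^{-1}b^{-1}$, and $\mu_n$ for the group of $n$-th roots of unity in $\qlb$. Whenever a Frobenius appears, $k=\fqb$.

\subsection{Easy algebraic groups}
Easy groups are connected, and their quotients are easy.

\begin{example}
A group in which all centralizers are connected is easy. This covers the unitriangular groups $\mathrm{UL}_n$, unit groups of finite-dimensional algebras, and the Greenberg transform of $\mathrm{GL}_n$ over $\mathcal O/\mathfrak p^r$.

The converse, suggested for unipotent groups in \cite[Remark 2.2]{B10}, is false. Let $x\in\Ga$ act on $\Ga^3$ by $(s,t,z)\mapsto(s,t,z+sx+tx^p)$. In $\Ga^3\rtimes\Ga$, the centralizer of $g=(s,t,z;x)$ is given by
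$$s'x+t'x^p=sx'+tx'^p.$$
If $x\ne0$, this is an affine space. If $x=0$, then $g$ lies in the connected commutative group $\Ga^3$. So the group is easy, although the centralizer of $(-1,1,0;0)$ has $p$ components.
\end{example}

\subsection{The Asai twisting operator and Shintani descent}\label{prelim-sh}
We use the description by commuting pairs from \cite[\S\S2--3]{De16b}. Let $G$ be a possibly disconnected group with a Frobenius $F$, and put $G\cF=G(k)\rtimes\Z$. For $n\geq1$, each $y\in GF^n$ acts on $G$ as a Frobenius, with finite fixed group $G^y$.

Let $C_n(G)$ be the space of $G$-invariant functions on the set of commuting pairs $(g,y)\in G\times GF^n$. We regard a class function on $G^{F^n}$ as an element of $C_n(G)$ that vanishes unless $y$ is conjugate to $F^n$. If $G$ is connected, these exhaust $C_n(G)$ by Lang's theorem. The \emph{Asai twisting operator} is
$$(\Theta f)(g,y)=f(g,gy).$$
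For a closed $F$-stable subgroup $G'$, define $\ind\colon C_n(G')\to C_n(G)$ by
\begin{equation}\label{ind}
(\ind f)(g,y)=\sum f(a^{-1}ga,\,a^{-1}ya),
\end{equation}
summed over the finitely many $aG'\in G/G'$ with $a^{-1}ga\in G'$ and $a^{-1}ya\in G'F^n$. If $G'$ is connected, this is ordinary induction from $G'^{F^n}$ to $G^{F^n}$. Clearly $\Theta$ commutes with products, pullbacks and $\ind$.

\begin{theorem}[{\cite[Theorem 2.2]{Li}}]\label{asai}
A connected group $G$ is easy if and only if $\Theta$ is the identity on $C_n(G)$ for all $n$.
\end{theorem}

Indeed, if $g\in Z(g)^\circ$, then $gy$ and $y$ are conjugate under $Z(g)^\circ$ by Lang's theorem. Conversely, if $gF^n$ and $F^n$ are conjugate under $Z(g)$, where $F^n$ fixes $g$ and acts trivially on $\pi_0Z(g)$, then $g\in Z(g)^\circ$.

Now let $G$ be connected and $m\ge1$. By an \emph{$m$-bundle} we mean a family $E=(E_x)_{x\in GF^m}$ of finite-dimensional vector spaces, equivariant for conjugation by $G\cF$, such that $x$ acts on $E_x$ with finite order. Taking the fiber at $F^m$ identifies $m$-bundles with representations of $G^{F^m}\rtimes\Z$ with finite image. Define $t_E\in C_1(G)$ by
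$$t_E(g,y)=\tr(y\mid E_{g^{-1}y^m}).$$
Given $X\in\Irr(G^{F^m})^F$, extend it to $G^{F^m}\rtimes\Z/m$. The corresponding function $t_E$ is the \emph{Shintani descent} of $X$, and is well defined up to $\mu_m$. (Conventions differ by $g\mapsto g^{-1}$, which is harmless here.) These descents form an orthonormal basis of the class functions on $G^F$, called the \emph{Shintani basis}. For any irreducible $m$-bundle $E$, the function $t_E$ is zero or a root of unity times a member of this basis.

\subsection{Character sheaves and twists}
Let $G$ be unipotent. The conjugation-equivariant derived category $\dgg$ is braided monoidal under convolution $*$ with compact supports. A \emph{closed idempotent} is an object $e$ with an arrow $\mathbf 1\to e$ that becomes invertible after convolution with $e$. If $e$ is a minimal closed idempotent, its \emph{$\L$-packet} $\L(e)$ is the set of indecomposable perverse objects of $e\dgg$. Members of $\L$-packets are called \emph{character sheaves}.

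The \emph{twist} $\theta$ is an automorphism of the identity functor of $\dgg$, compatible with shifts. On the stalk $M_g$, it is the action of $g\in Z(g)$.

\begin{theorem}[{\cite[Theorems 1.15 and 1.49]{BD14}}]\label{BD}
Let $G$ be a unipotent group over $k$.
\begin{enumerate}
\item[(a)] Let $e$ be a minimal closed idempotent. Every object of $e\dgg$ is a finite direct sum of shifts of members of $\L(e)$. Up to a common shift, the members of $\L(e)$ are the simple objects of a modular category with unit $e$ and twist $\theta$.
\item[(b)] For every $M\neq0$, some minimal closed idempotent $e$ has $e*M\ne0$.
\end{enumerate}
\end{theorem}

In particular, $\theta_M$ is a scalar for each character sheaf $M$.

\begin{prop}[{\cite[Proposition 3.4]{De16b}}]\label{eigen}
The trace function of an $F^n$-stable character sheaf $M$ is an eigenvector of $\Theta$ with eigenvalue $\theta_M^{\pm1}$, where the sign depends only on conventions.
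\end{prop}

\subsection{Multiplicative local systems}
Let $H$ be a connected unipotent group. A multiplicative local system $\LL$ on $H$ amounts to a connected central extension $\widetilde H$ of $H$ by a finite $p$-group $\mu\subset\qlb^\times$. Automorphisms of $H$ fixing $\LL$ lift uniquely to automorphisms of $\widetilde H$ that are trivial on $\mu$. If a Frobenius $y$ fixes $\LL$, the trace function of $\LL$ is the character
$$\psi_{\LL,y}\colon H^y\to\mu,\qquad h\mapsto{}^y\tilde h\cdot\tilde h^{-1},$$
where $\tilde h$ is any lift of $h$. We often write just $\psi_y$. We need the following facts about Serre duality (\cite[\S7 and Appendix A]{B10}, \cite[\S3]{BD14}).

\begin{enumerate}
\item[(S1)] Multiplicative local systems on $H$ are represented by a perfect commutative unipotent group $H^*$. On connected commutative unipotent groups, $A\mapsto A^*$ is an exact duality that preserves dimension.
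\item[(S2)] The character $\psi_{\LL,y}$ determines $\LL$. If $H$ is commutative, every character of $H^y$ is of this form.
\item[(S3)] Let $H\subset Z$ be connected normal subgroups of a connected unipotent group $U$ with $[U,Z]\subset H$, and let $\LL\in H^*$ be $U$-invariant. Pulling back $\LL$ by $z\mapsto[u,z]$ defines a homomorphism $\varphi\colon U/H\to(Z/H)^*$. If $\varphi$ vanishes on $Z/H$, then $\LL$ extends to a multiplicative local system on $Z$, and the extensions form a torsor under $(Z/H)^*$.
\end{enumerate}

If $Z=U$ and $\varphi$ has finite kernel $K$, then $e=\LL\otimes\K_H$ is a minimal closed idempotent on $U$, where $\K_H$ is the dualizing complex. Its $\L$-packet consists of the translates of $\LL[\dim H]$ to the cosets of $H$ that belong to $K$ (\cite{BD14}, \cite{De10}).

\section{Main Results}

\subsection{Twists on unipotent groups}
In this subsection $G$ is unipotent and $k$ is arbitrary. The first lemma is a standard consequence of modularity.

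\begin{lemma}\label{modular}
An $\L$-packet is a singleton if and only if all of its members have twist $1$.
\end{lemma}

\begin{proof}
The unit object $e$ has twist $1$. Conversely, if all twists are $1$, then the balancing identity $\theta_{M*M'}=\beta_{M',M}\beta_{M,M'}(\theta_M*\theta_{M'})$ shows that the braiding $\beta$ is symmetric. A symmetric modular category has only one simple object.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $o(g)$ be the order of $g$ in $\pi_0Z(g)$. It is a power of $p$ bounded by the exponent of $G$, so $N$ exists and every $o(g)$ divides $N$.

Let $M$ be a character sheaf and choose $g$ with $M_g\neq0$. The group $Z(g)^\circ$ acts trivially on the cohomology of $M_g$, so $\theta_M^{o(g)}=1$. Thus $\theta_M\in\mu_N$.

Conversely, let $\zeta\in\mu_N$ and choose $g$ with $o(g)=N$. Since $g$ is central in $\pi_0Z(g)$, this group has a nonzero representation on which $g$ acts by $\zeta$. Let $P\in\dgg$ be the corresponding equivariant local system on the conjugacy class of $g$, extended by zero. Since $P$ is a sheaf, its twist can be computed on stalks, and $\theta_P=\zeta$.

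By Theorem \ref{BD}(b), there is a minimal closed idempotent $e$ with $e*P\ne0$. The arrow $\mathbf 1\to e$ induces a morphism $P\to e*P$. This morphism is nonzero, because convolution with $e$ turns it into an isomorphism of nonzero objects. By Theorem \ref{BD}(a), we obtain a nonzero morphism $f\colon P\to M[j]$ for some $M\in\L(e)$ and $j\in\Z$. Naturality of $\theta$ gives $\theta_Mf=\zeta f$, so $\theta_M=\zeta$.

Finally, $G$ is easy if and only if $N=1$, that is, if and only if all character sheaves have twist $1$. Now apply Lemma \ref{modular}.
\end{proof}

\subsection{The Shintani lattice}
From now on $k=\fqb$, and $m\ge1$ is fixed. For a connected group $G$, let $\Lambda(G)$ be the $\Z[\mu_\infty]$-span of the functions $t_E$, where $E$ runs over all $m$-bundles. It is also the $\Z[\mu_\infty]$-span of the Shintani basis. Our aim is to show that $\Lambda(G)$ contains every character of $G^F$ when $G$ is easy.

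\begin{lemma}\label{lattice}
\begin{enumerate}
\item[(a)] $\Lambda(G)$ is closed under products and under translation by $Z(G)^F$.
\item[(b)] If $G'\subset G$ is connected and $F$-stable, induction maps $\Lambda(G')$ to $\Lambda(G)$.
\item[(c)] Let $\widehat G\to G$ be an $F$-equivariant surjection with connected kernel. A class function lies in $\Lambda(G)$ if and only if its pullback lies in $\Lambda(\widehat G)$.
\item[(d)] An element of $\Lambda(G)$ of norm $1$ is a root of unity times a member of the Shintani basis.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use tensor products and the bundles $(E_{zx})_x$ with $z\in Z(G)^F$. For (b), the induced bundle has fiber $\bigoplus E_{a^{-1}xa}$ at $x$, summed over the cosets $aG'$ with $a^{-1}xa\in G'F^m$. Only cosets fixed by $y$ contribute to the trace of $y$, which gives \eqref{ind}. For (c), pullback is injective and takes the Shintani basis of $G$ into that of $\widehat G$.

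For (d), the coordinates $a_i$ are cyclotomic integers with $\sum|a_i|^2=1$, and the same equation holds for their Galois conjugates. By Kronecker's theorem each nonzero $a_i$ is a root of unity, so there is only one.
\end{proof}

\subsection{Reduction to Heisenberg triples}
Subgroups of easy groups need not be easy, so we work with a relative notion.

\begin{definition}
A \emph{triple} $(G,H,\LL)$ consists of a possibly disconnected group $G$ with a Frobenius $F$, a connected $F$-stable normal unipotent subgroup $H$, and an element $\LL\in H^*$ fixed by $G\cF$. Let $C_n(G)_\LL$ be the space of $f\in C_n(G)$ such that
$$f(hg,y)=\psi_y(h)f(g,y)\quad\text{for all }h\in H^y.$$
The triple is \emph{easy} if $\Theta f=f$ for all $f\in C_n(G)_\LL$ and all $n$. Let $U$ be the unipotent radical of $G^\circ$. The triple is \emph{Heisenberg} if $U/H$ is commutative and $\varphi\colon U/H\to(U/H)^*$ has finite kernel.
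\end{definition}

\begin{lemma}\label{stable}
For any triple, $\Theta$ preserves $C_n(G)_\LL$.
\end{lemma}

\begin{proof}
Let $f\in C_n(G)_\LL$, let $(g,y)$ be a commuting pair, let $h\in H^y$, and put $c=\psi_y(h)$. By Lang's theorem, $\tilde h=a\cdot{}^{gy}a^{-1}$ for some $a\in\widetilde H$. Put $b={}^{gy}a^{-1}\cdot{}^ga$, and denote the images of $a$ and $b$ in $H$ by the same letters. Conjugation by $a^{-1}$ takes $(hg,hgy)$ to $(bg,gy)$.

The equation ${}^y\tilde h=c\tilde h$ can be written as ${}^{gy^2}a^{-1}\cdot{}^{gy}a=c\cdot{}^ya^{-1}\cdot a$. Applying $g$ gives ${}^{gy}b=cb$. Hence $\psi_{gy}(b)=c$, and $f(hg,hgy)=c\,f(g,gy)$.
\end{proof}

\begin{lemma}\label{inherit}
Let $(G,H,\LL)$ be an easy triple. Let $H_1\supset H$ be a connected $F$-stable normal unipotent subgroup, let $\LL_1\in H_1^*$ be an $F$-stable extension of $\LL$, and let $G_1$ be the stabilizer of $\LL_1$ in $G$. Then $(G_1,H_1,\LL_1)$ is an easy triple.
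\end{lemma}

\begin{proof}
The group $G_1$ contains $H_1$, and it is closed by (S1). Let $f\in C_n(G_1)_{\LL_1}$ and fix $y$. View the term of \eqref{ind} indexed by $aG_1$ as a function of $g\in G^y$, extended by zero. It transforms under $H_1^y$ by the character $\psi_{a\LL_1,y}$. These characters all restrict to $\psi_{\LL,y}$, and by (S2) they are distinct for distinct cosets. So $\ind$ is an injection $C_n(G_1)_{\LL_1}\to C_n(G)_\LL$. By Lemma \ref{stable}, $\Theta f-f$ lies in its source. Its image is $\Theta\ind f-\ind f=0$.
\end{proof}

The next proof is the reduction process of \cite[\S7]{B10}, with easiness carried along.

\begin{prop}\label{reduce}
Let $G$ be easy and $\chi\in\Irr(G^F)$. There is an easy Heisenberg triple $(G',H,\LL)$ with $G'\subset G$, and a character $\chi'\in\Irr(G'^F)$ lying over $\psi_{\LL,F}$, such that $\chi=\Ind_{G'^F}^{G^F}\chi'$.
\end{prop}

\begin{proof}
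Drop the Heisenberg condition for the moment. Then $G'=G$, $H=1$ is a solution by Theorem \ref{asai}. Choose a solution with $\dim H$ maximal. Let $U$ be the unipotent radical of $G'^\circ$, let $Z/H$ be the connected center of $U/H$, and let $\varphi\colon U/H\to(Z/H)^*$ be as in (S3). Put $H_1/H=(Z/H\cap\ker\varphi)^\circ$. Then $H_1$ is $F$-stable and normal in $G'$.

By (S3) and Lang's theorem, $\LL$ has an $F$-stable extension $\LL_1$ to $H_1$. Every constituent of $\chi'|_{H_1^F}$ is therefore $\psi_{\LL_1,F}$ times a character of the abelian group $(H_1/H)^F$. By (S2), we can modify $\LL_1$ so that $\chi'$ lies over $\psi_{\LL_1,F}$. Again by (S2), the stabilizer of this character in $G'^F$ is $G_1^F$, where $G_1$ is the stabilizer of $\LL_1$. By Clifford theory, $\chi'$ is induced from an irreducible character of $G_1^F$ lying over $\psi_{\LL_1,F}$. Lemma \ref{inherit} and maximality now give $H_1=H$.

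A nontrivial connected normal subgroup of a connected nilpotent group meets the center in positive dimension. Hence $(\ker\varphi)^\circ$ is trivial. It follows that $\dim U/H\le\dim Z/H$, so $Z=U$ and the triple is Heisenberg.
\end{proof}

\subsection{Easy Heisenberg triples}
Let $(G,H,\LL)$ be a Heisenberg triple, and put $A=U/H$, $K=\ker\varphi$ and $R=G/U$. For $x\in G\cF$, let
$$S_x=\{a\in G:[a,x]\in H\},\qquad V_x=(S_x\cap U)^\circ.$$
The map $S_x\to H$, $a\mapsto[a,x]$, is a crossed homomorphism, and $\LL$ is $G$-invariant. So $\LL$ pulls back to a multiplicative local system $\LL_x$ on $S_x^\circ$, of $p$-power order. We call $x$ \emph{relevant} if $\LL_x$ is trivial on $V_x$. The group $H\rtimes U$ acts on each coset $Ux$ by $(h,u)\cdot x=h\,uxu^{-1}$.

\begin{lemma}\label{orbit}
If $K=0$, the relevant elements of each coset $Ux\subset G\cF$ form exactly one orbit of $H\rtimes U$.
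\end{lemma}

\begin{proof}
The group $V=V_x$ is the preimage of $(A^x)^\circ$, so it depends only on $Ux$. Since $x$ fixes $\LL$, the local system $\LL_x$ is trivial on $H$, and so defines an element of $(V/H)^*$. From $[v,ux]=[v,u]\cdot{}^u[v,x]$ we get $\LL_{ux}=\varphi(u)^{-1}\otimes\LL_x$ on $V$. By (S1), the composite $A\cong A^*\to((A^x)^\circ)^*$ is surjective with kernel $(1-x)A$. So the $u$ for which $ux$ is relevant form the preimage of one coset of $(1-x)A$. These preimages correspond exactly to the orbits.
\end{proof}

For $g\in G^{F^n}$, let $f_g$ be the function on $G^{F^n}$ supported on $H^{F^n}g$ with $f_g(hg)=\psi_{F^n}(h)$. Let $\Phi_g\in C_n(G)_\LL$ be the sum of its conjugates by all elements of $G^{F^n}$.

\begin{lemma}\label{nonzero}
If $g\in G$ is relevant and $S_g^\circ/V_g$ is reductive, then $\Phi_g(g)\ne0$ for all sufficiently divisible $n$.
\end{lemma}

\begin{proof}
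The local system $\LL_g$ descends to $S_g^\circ/V_g$. A connected finite central extension of this group is reductive, so its center has no points of order $p$. Hence $\LL_g$ is trivial.

Choose $d$ such that $F^d$ fixes $g$ and a point in each component of $S_g$, and let $d|\mu|$ divide $n$. Then $\Phi_g(g)$ is the sum of the values of the character $a\mapsto\psi_{F^n}([a,g])$ of $S_g^{F^n}$. This character is trivial on $(S_g^\circ)^{F^n}$, where it is the trace function of $\LL_g$. It is also trivial on $S_g^{F^d}$, because $\psi_{F^n}=\psi_{F^d}^{n/d}=1$ on $H^{F^d}$. So it is trivial, and the sum is nonzero.
\end{proof}

If $K=0$, then by (S2) the pairing $\psi_{F^n}([\,\cdot\,,\cdot\,])$ on $A^{F^n}$ is nondegenerate. In that case $U^{F^n}$ has a unique irreducible character $\eta_n$ lying over $\psi_{F^n}$, and it is $G^{F^n}$-invariant.

\begin{prop}\label{structure}
If the Heisenberg triple $(G,H,\LL)$ is easy, then $K=0$, $G$ is connected, and $R$ is easy.
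\end{prop}

\begin{proof}
Suppose $K\ne0$. Then the $\L$-packet of $\LL\otimes\K_H$ on $U$ is not a singleton. By Lemma \ref{modular}, it has a member with nontrivial twist, supported on a coset $Hg\in K$. The trace function of this member is proportional to $f_g$. By Proposition \ref{eigen}, $f_g\in C_n(U)$ is an eigenvector of $\Theta$ with eigenvalue $\zeta\neq1$. Since $\Phi_g$ is a multiple of $\ind_U^Gf_g$, we get $\Theta\Phi_g=\zeta\Phi_g$, and easiness forces $\Phi_g=0$. But $g$ is relevant, and $S_g^\circ=G^\circ$ because $K$ is finite. This contradicts Lemma \ref{nonzero}.

Suppose $G$ is disconnected. Choose $\bar g\in R\setminus R^\circ$ normalizing a Borel subgroup of $R^\circ$ and a maximal torus in it. The connected centralizer of such an element is reductive \cite[Th\'eor\`eme 1.8]{DM}. By Lemma \ref{orbit}, $\bar g$ has a relevant lift $g$. The preimage of $Z_R(\bar g)$ in $G$ permutes the relevant lifts, and these form one orbit of $H\rtimes U$. So $S_g$ maps onto $Z_R(\bar g)$, and $S_g^\circ/V_g$ is reductive. For sufficiently divisible $n$, Lemma \ref{nonzero} gives $\Phi_g(g,F^n)\ne0$. However, $F^n$ then acts trivially on $\pi_0G$, so $gF^n$ is not conjugate to $F^n$ and $(\Theta\Phi_g)(g,F^n)=0$. This contradicts easiness.

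It remains to treat $R$. Let $R_{sc}$ be the simply connected cover of its derived group. For all multiples $n$ of a suitable $n_0$, the group $R_{sc}^{F^n}$ is a product of universal Chevalley groups over a field with more than nine elements. It is then perfect with trivial Schur multiplier \cite[\S7]{St}. The kernel and cokernel of $R_{sc}^{F^n}\to R^{F^n}$ have order prime to $p$, so $H^2(R^{F^n},\qlb^\times)$ has order prime to $p$ as well. The obstruction to extending $\eta_n$ to $G^{F^n}$ lies in this group, and it has $p$-power order because $U^{F^n}$ is a $p$-group \cite[Chapters 8 and 11]{Is}. So an extension $\omega$ exists.

For every $f\in C_n(R)$ we have $\omega f\in C_n(G)_\LL$. Thus $\Theta\omega=\omega$ and $\omega\cdot\Theta f=\Theta(\omega f)=\omega f$. As $\eta_n$ is irreducible, $\omega$ does not vanish identically on any coset of $U^{F^n}$. Hence $\Theta f=f$, and $R$ is easy by Theorem \ref{asai} applied to $F^{n_0}$.
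\end{proof}

\begin{lemma}\label{typeA}
An easy reductive group $R$ has connected center, and all of its simple factors have type $A$.
\end{lemma}

\begin{proof}
Let $z\in Z(R)$ and let $u$ be regular unipotent. Then $Z(zu)$ is the product of $Z(R)$ and a unipotent group, so $z\in Z(R)^\circ$.

For the second claim we may pass to a simple adjoint quotient. Suppose it is not of type $A$. Then some coefficient of the highest root equals $2$. If $p=2$, then $p$ is bad, and in bad characteristic a regular unipotent element lies outside its connected centralizer \cite[\S4]{Sp}. If $p\ne2$, the corresponding fundamental coweight takes $-1$ to an involution $s$ with $Z(s)^\circ$ semisimple. For $u$ regular unipotent in $Z(s)^\circ$, the group $Z(su)^\circ$ is unipotent, so it does not contain $su$.
\end{proof}

\begin{remark}
The last argument also works in characteristic zero. It shows, for instance, that $G_2$ is not easy, contrary to the criterion for reductive groups stated in passing in \cite[\S2.2]{B10} and \cite[\S1.1]{Li}.
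\end{remark}

Let $R$ be a connected reductive group of type $A$ with connected center. The Frobenius on $R_{ad}=\prod\mathrm{PGL}_{n_i}$ lifts to $M=\prod\mathrm{GL}_{n_i}$, making $M$ a product of Weil restrictions of general linear and unitary groups. We call the reduced fiber product
$$\widehat R=R\times_{R_{ad}}M$$
a group \emph{of linear type}. It is a central extension of $R$ by a torus, and also of $M$ by a torus. Its derived group is $\prod\mathrm{SL}_{n_i}$, and a surjection of tori with connected kernel splits. So if we forget $F$, the perfect group $\widehat R$ is the product of $M$ and a torus. In other words, it is a product of general linear groups.

\subsection{Weil characters}
For the classical Weil representations of symplectic and unitary groups, Shintani identities were proved in \cite{HW} and \cite{IT}. Here $A$ need not be a vector space and $G\to R$ need not split, so we argue differently. The idea of describing a Weil representation by sheaves that multiply under convolution is due to Deligne and to Gurevich and Hadani \cite{GH}.

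\begin{lemma}\label{cohom}
Let $R$ be of linear type, and regard $\Pi=R\cF$ as a discrete group. Then $H^2(\Pi,\Z)=0$ and $H^3(\Pi,\qlb^\times)=0$.
\end{lemma}

\begin{proof}
Let $T$ be an $F$-stable maximal torus. By Quillen's computation for general linear groups \cite{Qu}, the map $H_*(T(k),\F_r)\to H_*(R(k),\F_r)$ is surjective for every prime $r$, including $r=p$. The source vanishes in odd degrees. The groups $H_i=H_i(R(k),\Z)$ are torsion for $i>0$, since $R(k)$ is locally finite. Universal coefficients now show that $H_2=0$ and that $H_1$ and $H_3$ are divisible.

For $i=1,3$, the image of $H_i(T(k),\Z)$ in $H_i$ is divisible and contains all elements of prime order, so it equals $H_i$. Some power $F^d$ acts on $T$ by $t\mapsto t^Q$ with $Q>1$, hence on $H_1$ and $H_3$ by $Q$ and $Q^2$. So $F^d-1$, and therefore $F-1$, is surjective on both. By the Wang sequence, $H_1(\Pi,\Z)=\Z$, $H_2(\Pi,\Z)$ is torsion, and $H_3(\Pi,\Z)=0$. The lemma follows by universal coefficients.
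\end{proof}

\begin{prop}\label{weil}
Let $(G,H,\LL)$ be a Heisenberg triple with $K=0$, $G$ connected, and $R$ of linear type. Then $\eta=\eta_1$ extends to a character $\omega$ of $G^F$ that lies in $\Lambda(G)$.
\end{prop}

\begin{proof}
Put $e=\LL^{-1}\otimes\K_H$. Regard each $\xi\in\Pi=G\cF/U$ as a variety on which $U$ acts by conjugation, and let $\CC_\xi=e\DD_U(\xi)$. Under convolution, $\bigoplus_\xi\CC_\xi$ is a braided $\Pi$-crossed category with unit $e$. That is, $\Pi$ acts on it by conjugation, and the map $(x,x')\mapsto({}^xx',x)$ induces isomorphisms
$$\beta\colon X*Y\to\xi(Y)*X\qquad(X\in\CC_\xi)$$
satisfying the two hexagon axioms. See \cite{De10} and \cite[\S2]{De16b}; the construction does not require $\Pi$ to be finite. Since $K=0$, every object of $\CC_1$ is a sum of shifts of $e$.

\emph{Step 1: each $\CC_\xi$ contains an invertible object.} Let $O\subset\xi$ be the orbit of Lemma \ref{orbit}, viewed as a homogeneous space of $\widetilde H\rtimes U$. The stabilizer of $x\in O$ is a central extension of $S_x\cap U$ by $\mu$, which splits over $V_x$ by relevance. So $\mu$ embeds in the component group of the stabilizer. An irreducible representation of this group with the appropriate character on $\mu$ gives an irreducible local system $\EE$ on $O$ that is $U$-equivariant and transforms by $\LL^{-1}$ under translation by $H$. Thus $\EE\in\CC_\xi$. If $\iota$ denotes inversion, then $\iota^*\EE^\vee\in\CC_{\xi^{-1}}$.

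The stalk of $\EE*\iota^*\EE^\vee$ at $1$ is $H_c^*(O,\EE\otimes\EE^\vee)$. The quotient of $\widetilde H\rtimes U$ by the connected stabilizer is an affine space, and is a Galois cover of $O$ trivializing $\EE$. So the stalk is one-dimensional by Schur's lemma. Hence $\EE*\iota^*\EE^\vee$ is a shift of $e$, and likewise in the other order.

\emph{Step 2: a multiplicative choice.} The isomorphism classes of homogeneous invertible objects form a central extension of $\Pi$ by the group $\Z$ of shifts. By Lemma \ref{cohom} this extension splits, and the associativity cocycle of a splitting is a coboundary. We obtain objects $W_\xi\in\CC_\xi$, each a shift of an irreducible local system on an orbit, with associative isomorphisms $W_\xi*W_{\xi'}\cong W_{\xi\xi'}$.

Since $W_\gamma$ is invertible, there is a unique isomorphism $\phi_{\gamma,\xi}\colon\gamma(W_\xi)\to W_{\gamma\xi\gamma^{-1}}$ for which the composite
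$$W_{\gamma\xi}\cong W_\gamma*W_\xi\xrightarrow{\ \beta\ }\gamma(W_\xi)*W_\gamma\xrightarrow{\phi_{\gamma,\xi}*1}W_{\gamma\xi\gamma^{-1}}*W_\gamma\cong W_{\gamma\xi}$$
is the identity. The two hexagon axioms give
$$\phi_{\gamma,\xi\xi'}=\phi_{\gamma,\xi}*\phi_{\gamma,\xi'},\qquad
\phi_{\gamma\delta,\xi}=\phi_{\gamma,\delta\xi\delta^{-1}}\circ\gamma(\phi_{\delta,\xi}).$$
By the second identity, the $U$-equivariant structure on the stalks of the $W_\xi$ extends to a $G\cF$-equivariant structure.

\emph{Step 3: trace functions.} Let $\Delta=G^F\times\cF$ be the centralizer of $F$. For $\xi\in\Delta/U^F\subset\Pi$, the isomorphism $\phi_{F^{-1},\xi}$ is a Weil structure on $W_\xi$. Let $t_\xi$ be its trace function on $\xi\cap\Delta$, viewed as an element of $\qlb[\Delta]$. It commutes with $U^F$. The first identity above and the Grothendieck trace formula give $t_\xi t_{\xi'}=t_{\xi\xi'}$. In particular, $t_1$ is a nonzero idempotent proportional to $\psi_F^{-1}$. So it is the central idempotent of $\eta$, and $t_1\qlb[U^F]=\End(\eta)$.

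Every element of $t_1\qlb[\xi\cap\Delta]$ is uniquely of the form $b\,t_\xi$ with $b\in\End(\eta)$. The rule $b\,t_\xi\mapsto b$ is an algebra homomorphism. It defines a representation of $\Delta$ that extends $\eta$ and in which each $t_\xi$ acts as the identity. Let $\omega$ be its character. For $x\in\xi\cap\Delta$, Fourier inversion on $U^F$, applied to $x^{-1}t_\xi$, gives
\begin{equation}\label{inversion}
t_\xi(x)=\frac{\eta(1)}{|U^F|}\,\omega(x^{-1}).
\end{equation}

For $x\in GF^m$, let $E_x$ be the dual of the stalk of $W_{Ux}$ at $x$. All such $x$ are conjugate, so these stalks lie in a single cohomological degree, which we forget. As $U$ is transitive on $UF^m$, the space $E_{F^m}$ is an irreducible representation of $U^{F^m}$. The central element $F^m$ acts on it by a scalar. We twist by a character of $\Z$ to make this scalar $1$, so that $E$ is an $m$-bundle. Now take $x=g^{-1}F^m$ in \eqref{inversion}. Since $F$ is central in $\Delta$, we find
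$$t_E=c\cdot\omega|_{G^F}$$
for a constant $c$. Both $t_E$ and $\omega|_{G^F}$ have norm $1$, so $c\bar c=1$.

\emph{Step 4: the constant.} The dimension of $E_{F^m}$ is a power of $p$. After a further twist by a character of $\Z/m$, the determinant of this representation of $U^{F^m}\rtimes\Z/m$ has $p$-power order. A Galois conjugate of it over $\Q(\mu_{p^\infty})$ has the same irreducible restriction to the normal Sylow $p$-subgroup. The two therefore differ by a linear character of order prime to $p$, which is trivial by comparison of determinants. So the character takes values in $\Z[\mu_{p^\infty}]$, and
$$c=\tr(F\mid E_{F^m})/\eta(1)\in\Z[\mu_{p^\infty},1/p].$$
The field $\Q(\mu_{p^\infty})$ has only one prime above $p$, so $c\bar c=1$ implies that $c$ is a unit. Hence $\omega|_{G^F}=c^{-1}t_E\in\Lambda(G)$.
\end{proof}

\begin{corollary}\label{unip}
If $G$ is easy and unipotent, every character of $G^F$ lies in $\Lambda(G)$.
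\end{corollary}

\begin{proof}
By Propositions \ref{reduce} and \ref{structure}, each irreducible character is induced from the character $\eta$ of a Heisenberg triple with $K=0$ and $R=1$. Apply Proposition \ref{weil} and Lemma \ref{lattice}(b).
\end{proof}

\subsection{Groups of linear type}
The next result is close to those of \cite{Shi}, \cite{Ka} and \cite{Di}. We give a proof that covers all forms, all $p$ and all $m$. The use of Brauer's induction theorem together with Brauer lifts goes back to Shintani.

\begin{prop}\label{linear}
If $R$ is of linear type, every character $\chi$ of $R^F$ lies in $\Lambda(R)$.
\end{prop}

\begin{proof}
It suffices to show that $\chi\in\Lambda(R)\otimes\Z_{(r)}$ for every prime $r$. By Brauer's theorem \cite[\S10.2]{Se}, $\chi$ is a $\Z_{(r)}$-combination of characters $\Ind_{C\times P}^{R^F}(\lambda\otimes\alpha)$, where $P$ is an $r$-group and $C$ is cyclic of order prime to $r$. Write $\lambda=\sum_{x\in C}\lambda(x)\delta_x$. The centralizer $Z=Z(x)$ is connected, since $R$ is a product of general linear groups. The function $\Ind_{C\times P}^{Z^F}(\delta_x\otimes\alpha)$ is the translate by $x$ of $|C|^{-1}\Ind_P^{Z^F}\alpha$. By Lemma \ref{lattice}(a) and (b), it is enough to show that $\Ind_P^{Z^F}\alpha\in\Lambda(Z)$.

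If $r=p$, then $x$ is semisimple, and $P$ lies in the unipotent radical of an $F$-stable Borel subgroup of $Z$. This radical is a product of groups $\mathrm{UL}_n$, so it is easy. We conclude by Corollary \ref{unip} and Lemma \ref{lattice}(b).

Let $r\ne p$. The centralizer of the image of $x$ in $M$ is the unit group of an algebra. The unit groups of its Wedderburn--Malcev complements form one conjugacy class, which is preserved by $F$. By Lang's theorem one of them is $F$-stable. Its preimage $L\subset Z$ is connected and reductive, with simply connected derived group. The index $[Z^F:L^F]$ is a power of $p$, so we may assume $P\subset L^F$. It remains to show that $\Ind_P^{L^F}\alpha\in\Lambda(L)$.

This is the character of a projective module in characteristic $p$. By \cite{Lu76}, every such character equals $\mathrm{St}\cdot b$, where $\mathrm{St}$ is the Steinberg character and $b$ is a virtual Brauer character. Now $\mathrm{St}\in\Lambda(L)$, because it is an alternating sum of characters induced from trivial characters of $F$-stable parabolic subgroups.

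Since the derived group is simply connected, every simple $k[L^F]$-module extends to $L$, by Steinberg's restriction theorem (see \cite[Appendix]{He}). So $b$ extends to a class function on $L(k)$, whose value at $g$ is the Brauer character of a virtual $L$-module at the semisimple part of $g$. By \cite[Theorem 1]{Gr}, such a function restricts to a virtual character on every finite subgroup. Realize $b|_{L^{F^m}}$ as the supertrace of a $\Z/2$-graded representation, and form its tensor induction to $L^{F^m}\rtimes\Z/m$, using the Koszul sign rule. The supertrace of $aF$ on the result is $b(aF(a)\cdots F^{m-1}(a))$.

This gives a virtual $m$-bundle $E$. Any commuting pair $(g,y)$ is conjugate to one with $g^{-1}y^m=F^m$. For such a pair, $y=aF$ with $a\in L^{F^m}$, and $g=aF(a)\cdots F^{m-1}(a)$. As $b$ is invariant under $L(k)$, we get $t_E(g,y)=b(g)$ for all pairs. Hence $b\in\Lambda(L)$, and so $\mathrm{St}\cdot b\in\Lambda(L)$.
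\end{proof}

\subsection{Shintani descent on easy algebraic groups}

\begin{proof}[Proof of Theorem \ref{B}]
$(1)\Rightarrow(2)$: Replacing $F$ by $F^n$, we may assume $n=1$. Let $\chi\in\Irr(G^F)$, and choose $(G',H,\LL)$ and $\chi'$ as in Proposition \ref{reduce}. By Proposition \ref{structure} and Lemma \ref{typeA}, $K=0$, $G'$ is connected, and $R=G'/U$ has type $A$ and connected center.

Put $\widehat G=G'\times_R\widehat R$. It is a central extension of $G'$ by a torus, and $(\widehat G,H,\LL)$ satisfies the hypotheses of Proposition \ref{weil}. Let $\omega\in\Lambda(\widehat G)$ be the resulting extension of $\eta$. The pullback of $\chi'$ to $\widehat G^F$ is irreducible and lies over $\eta$. By Gallagher's theorem \cite[Corollary 6.17]{Is}, it equals $\omega\rho$ for some $\rho\in\Irr(\widehat R^F)$. By Proposition \ref{linear} and Lemma \ref{lattice}(a) and (c), we have $\omega\rho\in\Lambda(\widehat G)$, and hence $\chi'\in\Lambda(G')$. So $\chi\in\Lambda(G)$ by Lemma \ref{lattice}(b).

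By Lemma \ref{lattice}(d), every irreducible character of $G^F$ is a root of unity times a member of the Shintani basis. Both families are bases, so (2) follows.

$(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$: By Theorem \ref{asai}, it is enough to show that $\Theta$ is the identity on each $C_n(G)$, and again we may take $n=1$. Let $m$ be as in (3), and let $t_E=c\chi$ be a member of the Shintani basis. Each $x$ acts trivially on $E_x$, so $c=\tr(F\mid E_{F^m})/\chi(1)$ lies in $\Q(\mu_m)$. By the choice of $m$, all values of $t_E$ then lie in $\Q(\mu_m)$.

Let $g\in G^F$ and $x=g^{-1}F^m$. On $E_x$, the element $g$ acts as $F^m$ does. Since $g^m=1$, it follows that $F^{m^2}$ acts trivially and that
$$(\Theta t_E)(g,F)=\tr(gF\mid E_x)=\tr(F^{1+m}\mid E_x).$$
This is the image of $t_E(g,F)$ under the automorphism $\zeta\mapsto\zeta^{1+m}$ of $\Q(\mu_{m^2})$, which fixes $\Q(\mu_m)$. So $\Theta$ fixes every member of the Shintani basis.
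\end{proof}

\begin{thebibliography}{De16b}

\bibitem[B10]{B10} M. Boyarchenko, \emph{Characters of unipotent groups over finite fields}, Selecta Math. \textbf{16} (2010), 857--933.

\bibitem[B13]{B13} M. Boyarchenko, \emph{Character sheaves and characters of unipotent groups over finite fields}, Amer. J. Math. \textbf{135} (2013), 663--719.

\bibitem[BD06]{BD06} M. Boyarchenko and V. Drinfeld, \emph{A motivated introduction to character sheaves and the orbit method for unipotent groups in positive characteristic}, arXiv:math/0609769.

\bibitem[BD14]{BD14} M. Boyarchenko and V. Drinfeld, \emph{Character sheaves on unipotent groups in positive characteristic: foundations}, Selecta Math. \textbf{20} (2014), 125--235.

\bibitem[De10]{De10} T. Deshpande, \emph{Heisenberg idempotents on unipotent groups}, Math. Res. Lett. \textbf{17} (2010), 415--434.

\bibitem[De16a]{De16a} T. Deshpande, \emph{Minimal idempotents on solvable groups}, Selecta Math. \textbf{22} (2016); arXiv:1312.4257.

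\bibitem[De16b]{De16b} T. Deshpande, \emph{Shintani descent for algebraic groups and almost characters of unipotent groups}, Compos. Math. \textbf{152} (2016), 1697--1724.

\bibitem[De17]{De17} T. Deshpande, \emph{Character sheaves on neutrally solvable groups}, Represent. Theory \textbf{21} (2017); arXiv:1604.05458.

\bibitem[Di99]{Di} F. Digne, \emph{Descente de Shintani et restriction des scalaires}, J. London Math. Soc. \textbf{59} (1999), 867--880.

\bibitem[DM94]{DM} F. Digne and J. Michel, \emph{Groupes r\'eductifs non connexes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1994), 345--406.

\bibitem[Gr55]{Gr} J. A. Green, \emph{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. \textbf{80} (1955), 402--447.

\bibitem[GH07]{GH} S. Gurevich and R. Hadani, \emph{The geometric Weil representation}, Selecta Math. \textbf{13} (2007), 465--481.

\bibitem[HW13]{HW} G. Henniart and C.-H. Wang, \emph{Weil representations over finite fields and Shintani lift}, arXiv:1303.5141.

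\bibitem[He09]{He} F. Herzig, \emph{The weight in a Serre-type conjecture for tame $n$-dimensional Galois representations}, Duke Math. J. \textbf{149} (2009), 37--116.

\bibitem[IT19]{IT} N. Imai and T. Tsushima, \emph{Shintani lifts for Weil representations of unitary groups over finite fields}, arXiv:1906.03615.

\bibitem[Is76]{Is} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem[Ka77]{Ka} N. Kawanaka, \emph{On the irreducible characters of the finite unitary groups}, J. Math. Soc. Japan \textbf{29} (1977), 425--450.

\bibitem[Li25]{Li} S. Lipman, \emph{Unipotent groups with trivial $\L$-packets are easy}, arXiv:2512.13556.

\bibitem[Lu76]{Lu76} G. Lusztig, \emph{Divisibility of projective modules of finite Chevalley groups by the Steinberg module}, Bull. London Math. Soc. \textbf{8} (1976), 130--134.

\bibitem[Lu06]{Lu06} G. Lusztig, \emph{Character sheaves and generalizations}, in The Unity of Mathematics, Birkh\"auser, 2006, 443--455.

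\bibitem[Qu72]{Qu} D. Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. \textbf{96} (1972), 552--586.

\bibitem[Se77]{Se} J.-P. Serre, \emph{Linear representations of finite groups}, Springer, 1977.

\bibitem[Shi76]{Shi} T. Shintani, \emph{Two remarks on irreducible characters of finite general linear groups}, J. Math. Soc. Japan \textbf{28} (1976), 396--414.

\bibitem[Sho92]{Sho} T. Shoji, \emph{Shintani descent for algebraic groups over a finite field, I}, J. Algebra \textbf{145} (1992), 468--524.

\bibitem[Sp66]{Sp} T. A. Springer, \emph{Some arithmetical results on semi-simple Lie algebras}, Publ. Math. IH\'ES \textbf{30} (1966), 115--141.

\bibitem[St68]{St} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\end{thebibliography}

\end{document}
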